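\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{exm}{Example}[section]
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\blacksquare$\par}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{FIRST EXIT TIMES AND AVERAGING FOR CONSERVATIVE SYSTEMS
DRIVEN BY MULTIPLICATIVE L\'EVY NOISE WITH HEAVY TAILS}
\author{Claude}
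\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the small noise exit problem for an arbitrary smooth volume preserving flow in $\R^n$ perturbed by multiplicative, possibly degenerate L\'evy noise with heavy tails. Nothing is assumed about ergodicity, integrability or critical points of the flow. It\^o, Stratonovich and Marcus equations are treated together. The law of the rescaled exit time converges, in measure with respect to the initial point, to a universal limit. This limit is given by a variational problem on the first integrals of Sobolev class $H^{\alpha/2}$, where $\alpha$ is the tail index capped at $2$. In the plane we obtain the Freidlin--Wentzell averaging principle on graphs for jump noise. For general flows we need a condition on the slowly varying factor of the tail, and we show that it cannot be removed.
\end{abstract}

\section{Introduction}

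A physical system is often modelled by a differential equation $\dot x=b(x)$, and its environment by a weak random force. This leads to the equation
\begin{equation}\label{eq:intro}
X_t=x+\int_0^t b(X_r)\,dr+\e\int_0^tF(X_{r-})\,dZ_r,\quad t\ge0,
\end{equation}
and to the question of how long $X$ stays in a given domain. In a dissipative system the noise has to work against attraction. In a conservative system it slowly changes the quantities which the flow preserves. Both regimes appear in Kramers \cite{Kr}, as the limits of strong and weak friction.

For a Brownian motion $Z$ both halves of the theory are classical \cite{FW}. The exit from a neighbourhood of an attractor is a large deviation. For a planar Hamiltonian system, Freidlin and Wentzell \cite{FW94} showed that the slow motion converges to a diffusion on the Reeb graph, with gluing conditions at the vertices. Their theorem was extended to flows with an ergodic component by Dolgopyat and Koralov \cite{DK} and to fast oscillating perturbations by Yan \cite{Yan}. For general incompressible flows the role of first integrals of class $H^1$ was found by Berestycki \textit{et al.} \cite{BHN} and Constantin \textit{et al.} \cite{CKRZ}. Barret and von Renesse \cite{BvR} obtained averaging for diffusions by restricting a Dirichlet form to first integrals.

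For L\'evy noise with heavy tails, the dissipative half is well developed. The exit is caused by one big jump, and the exit time is asymptotically exponential, see Imkeller and Pavlyukevich \cite{IP}. Pavlyukevich \cite{P} proved this for multiplicative perturbations of gradient systems and showed how the rate depends on the choice of the It\^o, Stratonovich or Marcus integral. H\"ogele and Pavlyukevich \cite{HP} allowed more general attractors. Wang and Rhee \cite{WR} treated truncated noise, where several big jumps are needed.

Much less is known about the conservative half. Without attraction, jumps of all sizes accumulate, and the principle of one big jump is of no help. Averaging along the leaves of a regular foliation was studied by H\"ogele and Ruffino \cite{HR}. The result closest to ours is that of Bogdan and Komorowski \cite{BK}. They showed that the principal eigenvalue of the fractional Laplacian of order $\alpha\in(1,2)$ with a large incompressible drift stays bounded if and only if the flow has a non-trivial first integral of finite energy. We know of no earlier limit theorem for general heavy tailed noise which allows separatrices.

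In this paper we keep the noise and the three integrals of \cite{P}, and let $b$ be an arbitrary smooth divergence free field in any dimension. The noise may be asymmetric, have a singular jump measure, and act in a few directions only. We determine the limit of the exit time and of the slow motion. The limit depends on $Z$ only through its stable limit and, in the Stratonovich case, its Brownian part. In particular, the limit of Freidlin and Wentzell is common to all centred noises of finite variance, up to an explicit drift.

The works \cite{BvR,BHN,BK,CKRZ} speed up the flow and keep the noise operator fixed, so that first integrals of finite energy can be used as test functions. This is not possible for \eqref{eq:intro}. On the slow time scale the noise looks $\alpha$-stable only at distances larger than $\e$. Below that distance it may be Brownian, or confined to a lattice, and a chaotic flow carries this fine structure to large scales in a time of order $|\ln\e|$, much shorter than the slow time scale $\e^{-\alpha}$. We therefore smooth the test functions at the distance $\e$. The resulting error is a product of three factors of sizes $\e^{-\alpha}$, $O(\e^{\alpha/2})$ and $o(\e^{\alpha/2})$. The problem is thus exactly critical, and Theorem \ref{t:sharp} shows that a slowly varying factor can destroy the conclusion. This balance, and our commutator estimate, are modelled on DiPerna and Lions \cite{DL} and Constantin \textit{et al.} \cite{CET}. Degenerate noise is handled by conjugation, in the spirit of H\"ormander \cite{Ho}, with one well chosen realisation of the stochastic flow.

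\section{Object of study}

\subsection{The underlying dynamical system}

Let $n\ge2$. Let $b$ and $B$ be smooth (that is, $C^\infty$) globally Lipschitz vector fields on $\R^n$ with $\operatorname{div}b=0$, and let $\Phi_t$ be the flow of $b$. The field $B$ describes weak friction. A \emph{first integral} is a function $\phi$ with $b\cdot\nabla\phi=0$ in the sense of distributions. Equivalently, $\phi\circ\Phi_t=\phi$ a.e.\ for every $t$.

Let $F$ be a smooth $n\times d$ matrix function with columns $F_j$, bounded together with its first and second derivatives. Let $G\subset\R^n$ be bounded and open. It need not be invariant. We assume:
\begin{itemize}
\item[(G)] There is $c>0$ such that $|\{y\notin G:|y-x|<R\}|\ge cR^n$ for all $x\notin G$ and $R\le1$.
\item[(N)] The fields $F_j$, $[b,F_j]$, $[b,[b,F_j]],\dots$, $1\le j\le d$, span $\R^n$ at each point of $\overline G$.
\end{itemize}
Every Lipschitz domain satisfies (G).

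\subsection{The driving L\'evy process}

Let $Z$ be a $d$-dimensional L\'evy process with Brownian covariance $A$ and jump measure $\nu$, and put $\bar\nu(u)=\nu(|z|>u)$. As in \cite{P}, we call $\nu$ regularly varying with index $r>0$ if $\nu(u\,\cdot)/\bar\nu(u)$ converges as $u\to\infty$, weakly on each set $\{|z|>h\}$, to a measure $m$ which is homogeneous of degree $-r$. Then $\bar\nu(u)=u^{-r}l(u)$ with $l$ slowly varying. We always suppose that the support of $m$ spans $\R^d$.

We consider three cases, which together cover every index $r$.
\begin{itemize}
\item[(a)] $r<2$. We assume that $\E Z_1=0$ if $r>1$ and that $Z$ is symmetric if $r=1$. Put $\alpha=r$ and $\lambda_\e=\bar\nu(1/\e)$.
\item[(b)] $Z_1$ has mean zero and a finite invertible covariance $\Sigma$. Regular variation is not required. Put $\alpha=2$, $\lambda_\e=\e^2$ and $A_0=A$.
\item[(c)] $r=2$, the variance is infinite and $\E Z_1=0$. Put $\alpha=2$, $A_0=0$ and
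\[
\lambda_\e=\e^2\Big(1+\int_{|z|\le1/\e}|z|^2\,\nu(dz)\Big),\qquad \Sigma=\int_{|z|>1}\frac{zz^\top}{|z|^2}\,m(dz).
\]
\end{itemize}
In each case $\e Z_{t/\lambda_\e}$ converges in law to a strictly $\alpha$-stable process. We write $s=\alpha/2$, and we assume that $B=0$ if $\alpha\le1$.

\subsection{SDE with multiplicative noise}

We study the equation
\begin{equation}\label{eq:sde}
dX_t=\big(b(X_t)+\lambda_\e B(X_t)\big)\,dt+\e F(X_{t-})\star dZ_t,
\end{equation}
where $\star$ denotes the It\^o, Stratonovich or Marcus integral, see \cite{KPP,P}. A jump $\Delta Z$ moves the solution from $x$ to $\psi_{\e\Delta Z}(x)$. For the first two integrals $\psi_z(x)=x+F(x)z$. For the Marcus integral $\psi_z=\varphi^z$, the time one map of the field $F(\cdot)z$. In addition, the It\^o forms of the Stratonovich and Marcus equations contain the drift $\e^2\mathfrak c[A]$, where
\[
\mathfrak c[S]=\frac12\sum_{j,k}S_{jk}(F_j\cdot\nabla)F_k .
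\]

On the time scale $1/\lambda_\e$ the perturbation is described by an operator $L$. If $\alpha<2$, it is
\[
Lg=B\cdot\nabla g+\int\big(g\circ\psi_z-g-\iota(z)\,(Fz)\cdot\nabla g\big)\,m(dz),
\]
where $\iota(z)$ equals $0$, $\I\{|z|\le1\}$ or $1$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. If $\alpha=2$, it is
\[
Lg=(B+\mathfrak c[S])\cdot\nabla g+\tfrac12\operatorname{tr}(F\Sigma F^\top\nabla^2g),
\]
where $S=0$, $A_0$ or $\Sigma$ in the It\^o, Stratonovich or Marcus case respectively.

\subsection{First integrals of finite energy}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and norm of $L^2$, and $H^s$ for the $L^2$ Sobolev space. Define the closed subspace
\[
V=\{\phi\in H^s(\R^n):\ \phi=0\text{ a.e.\ outside }G,\ b\cdot\nabla\phi=0\}.
\]
For $\phi\in V$ and bounded $u\in V$ put $\cE(u,\phi)=-\lim_k\la Lu_k,\phi\ra$, where $u_k$ are mollifications of $u$. The limit exists, see \eqref{eq:form}. Our last assumption is the following.
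\begin{itemize}
\item[(L)] There is $\sigma\in[s,1]$ such that $\lambda_{\e\rho}\le C\rho^{2\sigma}\lambda_\e$ for $1\le\rho\le1/\e$, and $V\cap H^\sigma$ is dense in $V$.
\end{itemize}
Condition (L) holds for \emph{every flow}, with $\sigma=s$, if $\alpha=2$ or if $l(u)\le Cl(u')$ for $1\le u\le u'$. This includes all tails $\bar\nu(u)\sim cu^{-r}$. By Potter's bounds it holds for \emph{every} $l$ if $V\cap H^\sigma$ is dense in $V$ for some $\sigma\in(s,1]$.

\section{The main results and examples}

\subsection{The first exit time}

Let $\tau=\inf\{t\ge0:X_t\notin G\}$. For $\theta>0$ and a bounded Borel function $f$ on $G$ put
\[
\cU^\e_\theta f(x)=\E_x\int_0^{\lambda_\e\tau}e^{-\theta t}f(X_{t/\lambda_\e})\,dt .
\]
We say that functions converge \emph{boundedly in measure} if they are uniformly bounded and converge in Lebesgue measure. On $G$ this implies convergence in every $L^p$, $p<\infty$.

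\begin{thm}\label{t:main}
Assume (G), (N) and (L).

(i) There is a unique bounded $u=\cU_\theta f\in V$ such that
\begin{equation}\label{eq:var}
\theta\la u,\phi\ra+\cE(u,\phi)=\la f,\phi\ra\quad\text{for all }\phi\in V.
\end{equation}
If $f_\e\to f$ boundedly in measure as $\e\to0$, then $\cU^\e_\theta f_\e\to\cU_\theta f$ boundedly in measure.

(ii) In particular,
\[
\E_xe^{-\theta\lambda_\e\tau}\to1-\theta\,\cU_\theta1(x)\quad\text{in measure on }G.
\]
If $X_0$ has a fixed density on $G$, then $\lambda_\e\tau$ converges in law on $[0,\infty]$. For a positive density, the limit vanishes a.s.\ if and only if $V=\{0\}$.

(iii) Suppose in addition that one of the following holds:
\begin{itemize}
\item $\alpha<2$ and $m\{z:\psi_z(x)\notin\overline G\}>0$ for every $x\in\overline G$;
\item $LI>0$ on $\overline G$ for some smooth first integral $I$ which is bounded with its derivatives.
\end{itemize}
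Then all moments in (ii) converge. Moreover $\lambda_\e\E_x\tau$ converges boundedly in measure to the unique bounded $T\in V$ with $\cE(T,\phi)=\int\phi\,dx$ for all $\phi\in V$.
\end{thm}

As in Anosov's averaging theorem \cite{An}, the convergence is in measure. We make no claim about individual initial points.

\subsection{The slow motion}

\begin{thm}\label{t:slow}
Let (N) hold on all of $\R^n$. Suppose that there is a smooth first integral $\cH\ge1$ with $\cH(x)\to\infty$ as $|x|\to\infty$, such that $\nabla\ln\cH$, $\nabla^2\ln\cH$ and $B\cdot\nabla\ln\cH$ are bounded. Suppose that (L) holds for the domains $\{\cH<E\}$, $E$ a regular value.

Then the operators $\cU_\theta$ of these domains converge as $E\to\infty$ to an operator $\cU_\theta^\infty$. Let $I:\R^n\to\R^k$ be a locally uniform limit of maps whose components are smooth first integrals, and let $X_0$ have a fixed density $p$. Then $(I(X_{t/\lambda_\e}))_{t\ge0}$ converges in law in the Skorokhod space. The limit $\zeta$ is determined by
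\begin{equation}\label{eq:fdd}
\E\int_{0=t_0<t_1<\dots<t_j}\prod_{i=1}^je^{-\theta_i(t_i-t_{i-1})}f_i(\zeta_{t_i})\,dt
=\big\la p,\ \cU^\infty_{\theta_1}\big(f_1(I)\cdots\cU^\infty_{\theta_j}f_j(I)\big)\big\ra
\end{equation}
for $\theta_i>0$ and bounded continuous $f_i$.
\end{thm}

For planar Hamiltonian systems no condition on $l$ is needed.

\begin{thm}\label{t:plane}
Let $n=2$ and $b=(\partial_2\cH,-\partial_1\cH)$, where $\cH\to\infty$ at infinity and $\cH$ has finitely many critical points, all non-degenerate. Let $G$ be a union of components of $\{\cH<E\}$, $E$ a regular value. Then the smooth first integrals with compact support in $G$ are dense in $V$. Hence (L) holds for every noise of Section 2.2.
\end{thm}

Let $\Gamma$ be the Reeb graph of such a Hamiltonian, whose points are the connected components of the level sets. Embed $\Gamma$ in some $\R^k$. A continuous function on $\Gamma$ is a locally uniform limit of functions which are smooth on the edges and constant near the vertices. So, under the remaining assumptions of Theorem \ref{t:slow}, we may take for $I$ the projection onto $\Gamma$. Every first integral is a.e.\ a function on $\Gamma$. Formula \eqref{eq:fdd} then says that the limit is Markov, with resolvent $\cU_\theta^\infty$ acting on functions on $\Gamma$.

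For general flows the slowly varying factor does matter.

\begin{thm}\label{t:sharp}
Let $\alpha\in(0,1)$, $G=(0,1)^2$ and $F=\mathrm{Id}$, and let $X_0$ be uniform on $G$. There are a smooth divergence free field $b$ and two rotation invariant compound Poisson processes, regularly varying with the same index $\alpha$ and the same $m$, with the following property. For the first process, $\lambda_\e\tau$ converges to a limit which is positive with positive probability. For the second, $\lambda_\e\tau\to0$ in probability along a sequence $\e\to0$.
\end{thm}

\begin{exm}[Ergodic components and the threshold $\alpha=1$]\rm
Assume (G) and (N). Let $G$ be, up to a null set, the disjoint union of invariant Lipschitz domains $G_1,\dots,G_N$, on each of which the flow is ergodic. Put $G_0=\R^n\setminus G$.

If $\alpha<1$, then $V$ is spanned by the indicators of the $G_i$. They belong to $H^\sigma$ for all $\sigma<1/2$, so (L) holds. They also have bounded variation, so $L$ can be applied to them under the integral sign. Thus \eqref{eq:var} is the resolvent equation of the Markov chain with rates
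\[
q_{ij}=\frac1{|G_i|}\int_{G_i}m\{z:\psi_z(x)\in G_j\}\,dx,\quad j\ne i,
\]
killed at the state $0$. For $N=1$ the limit of $\lambda_\e\tau$ is exponential with rate $q_{10}$. This is the formula of \cite{P} with the stable point replaced by the uniform law on $G$.

If $\alpha\ge1$, then $V=\{0\}$ and $\lambda_\e\tau\to0$. Indeed, a non-zero element of $V$ takes finitely many values, so some bounded set of positive measure would have its indicator $g$ in $H^{1/2}$. But $\|g(\cdot+y)-g\|^2\ge c|y|$ for small $y$, whereas $g\in H^{1/2}$ forces $o(|y|)$.
\end{exm}

\begin{exm}[Kramers' problem at weak friction]\rm
Let $U\ge1$ be a smooth confining potential on $\R^d$ with bounded Hessian, and consider
\[
dq=p\,dt,\qquad dp=-\nabla U(q)\,dt-\gamma\lambda_\e p\,dt+\e\,dZ,
\]
with $\gamma=0$ if $\alpha\le1$. Condition (N) holds since $[b,\partial_{p_j}]=-\partial_{q_j}$. Let $G$ be a component of a regular sublevel set of $\cH=|p|^2/2+U$. The first alternative in (iii) holds for $\alpha<2$. The second holds for $\alpha=2$, with $I=e^{k\cH}$ near $\overline G$ and $k$ large. So, under (L), $\lambda_\e\E_x\tau\to T(x)$, and $T\ne0$ because $V$ contains non-zero functions of $\cH$. This holds for any number of degrees of freedom, whether the motion is integrable, chaotic or mixed.
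\end{exm}

\begin{exm}[Gluing conditions]\rm
In Theorem \ref{t:plane} let $\alpha=2$. For functions $u,\phi$ on $\Gamma$, parametrised on each edge by the energy, the coarea formula gives
\[
\cE(u,\phi)=\sum_i\int\big(\tfrac12a_iu'\phi'+c_iu'\phi\big)\,dE,\qquad
a_i=\oint\frac{|\Sigma^{1/2}F^\top\nabla\cH|^2}{|\nabla\cH|}\,dl,
\]
where $i$ runs over the edges and the $c_i$ are bounded. Hence \eqref{eq:var} contains the gluing condition $\sum_i\pm a_iu_i'=0$ of \cite{FW94} at each saddle vertex. Only the $c_i$ depend on the choice of the integral. For $\alpha<2$ the form is non-local. The proof of Theorem \ref{t:plane} shows that elements of $V$ are continuous at saddle vertices if $\alpha>1$, while for $\alpha\le1$ those vanishing near these vertices are dense.
\end{exm}

\section{The first exit time in the absence of big jumps}

We assume (G), (N) and (L), and write $\lambda=\lambda_\e$. The parameter $\e$ is small, and the constants $C,c>0$ do not depend on it.

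\subsection{Big and small jumps of $Z$}

After a change of scale, $\overline G\subset\{|x|<1\}$. Since $\operatorname{div}b=0$, we have $b_i=\sum_j\partial_j\Omega_{ij}$ for a smooth skew-symmetric matrix $\Omega$. We cut off $\Omega$, $B$ and $F$ between the spheres of radii $2$ and $3$, and regard all coefficients as functions on the torus $\T=\R^n/2\pi\mathbb Z^n$. The new $b$ is divergence free, and $V$ is unchanged. In this section all objects refer to $\T$.

Fix $\delta\in(0,1)$ so small that $\|\psi_z-\mathrm{id}\|_{C^1}\le1/2$ for $|z|\le\delta$. These maps are diffeomorphisms, and on $G$ they agree with the original ones. A jump of $Z$ is called \emph{big} if $|\e\Delta Z|>\delta$.

The process $\e Z_{t/\lambda}$ has Brownian covariance $A_\e=\e^2A/\lambda$ and jump measure $m_\e=\nu(\cdot/\e)/\lambda$. Let $\mu_\e(h)$ be its drift with respect to the truncation $\I\{|z|\le h\}$. Put $w_\e(\rho)=\lambda_{\e\rho}/\lambda_\e$ and $w_\e(0)=1$. Karamata's theorem and Potter's bounds \cite[Sections 1.5, 1.6]{BGT}, together with the centring of $Z$, give for $1\le\rho'\le\rho\le1/\e$
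\begin{gather}
\rho^2|A_\e|+\int(1\wedge\rho^2|z|^2)\,m_\e(dz)+\rho|\mu_\e(\delta/\rho)|\le Cw_\e(\rho),\label{eq:kar}\\
w_\e(\rho')\le C(\rho'/\rho)^{\alpha/2}w_\e(\rho),\qquad c\rho^2\e^2/\lambda\le w_\e(\rho)\le C\rho^{2\sigma}.\label{eq:pot}
\end{gather}
The last inequality is (L), and it implies $\e^{2\sigma}\le C\lambda$. In case (b) these bounds follow from the finiteness of the variance. Further, $w_\e(\rho)\to\rho^\alpha$ for fixed $\rho$. If $\alpha>1$, then $\rho\le Cw_\e(\rho)$ and $\lambda\le C\e$.

The characteristics converge as follows. For $\alpha<2$ we have $A_\e\to0$, $m_\e\to m$ weakly on each set $\{|z|>h\}$, $\int_{|z|\le h}|z|^2\,dm_\e\to\int_{|z|\le h}|z|^2\,dm$, and
\[
\mu_\e(h)\to\int z\,\big(\I\{|z|\le h\}-\iota(z)\big)\,m(dz).
\]
For $\alpha=2$ and every $h>0$ we have $A_\e\to A_0$, $\mu_\e(h)\to0$, $m_\e(|z|>h)\to0$ and $\int_{|z|\le h}zz^\top dm_\e\to\Sigma-A_0$.

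Let $Y_t$ be the solution of \eqref{eq:sde} on $\T$ at time $t/\lambda$, with the big jumps removed. Its generator is $\cA_\e=\lambda^{-1}b\cdot\nabla+\cK_\e$. For any $h\le\delta$,
\begin{equation}\label{eq:K}
\begin{aligned}
\cK_\e g={}&\big(B+F\mu_\e(h)+\varsigma\,\mathfrak c[A_\e]\big)\cdot\nabla g+\tfrac12\operatorname{tr}(FA_\e F^\top\nabla^2g)\\
&+\int_{|z|\le\delta}\big(g\circ\psi_z-g-\I\{|z|\le h\}(Fz)\cdot\nabla g\big)\,m_\e(dz),
\end{aligned}
\end{equation}
where $\varsigma=0$ in the It\^o case and $\varsigma=1$ otherwise. Let $\cK$ be $L$ with the term $\int_{|z|>\delta}(g\circ\psi_z-g)\,m(dz)$ removed. For $\alpha=2$ put $\cK=L$. Stars denote formal adjoints in $L^2(\T)$.

The \emph{spectrum} of a function is the support of its Fourier coefficients. For $v$ with spectrum in $\{|\xi|\le1/(2\e)\}$ put $\|v\|_\e^2=\sum_\xi w_\e(|\xi|)|\hat v(\xi)|^2$.

\begin{lem}\label{l:op}
(i) For smooth $g$ we have $\cK_\e g\to\cK g$ and $\cK_\e^*g\to\cK^*g$ uniformly. In particular $q_0:=\sup_\e\|\cK_\e^*1\|_\infty<\infty$.

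(ii) For $v$ as above, $|\la\cK_\e v,g\ra|\le C\|v\|_\e\|g\|_{H^\sigma}$.

(iii) $\cK$ is bounded from $H^s$ to $H^{-s}$.
\end{lem}

\begin{proof}
The operator $T_zg=g\circ\psi_z$ has the adjoint $T_z^*g=(g\circ\psi_z^{-1})\det D\psi_z^{-1}$. Both are uniformly bounded on $L^2$ for $|z|\le\delta$. For both, the remainder of the first order Taylor expansion at $z=0$ is at most $C|z|^2\|g\|_{H^2}$ in $L^2$, and at most $C|z|^2\|g\|_{C^3}$ in $C^1$.

The convergence of $\cK_\e g$ follows from that of the characteristics. For $\alpha=2$ one expands to second order and uses $\varphi^z(x)=x+Fz+\mathfrak c[zz^\top]+O(|z|^3)$. The functions $\cK_\e^*g$ then converge as distributions. They are bounded in $C^1$ by \eqref{eq:kar}, so they converge uniformly. This proves (i).

Let $g$ have spectrum in $\{|\xi|\le\rho\}$, where $1\le\rho\le1/\e$. Then $\|g\|_{H^k}\le C\rho^k\|g\|$. Take $h=\delta/\rho$ in \eqref{eq:K}, and use the Taylor estimate for $|z|\le h$ and boundedness for $|z|>h$. By \eqref{eq:kar},
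\begin{equation}\label{eq:bern}
\|\cK_\e g\|+\|\cK_\e^*g\|\le Cw_\e(\rho)\|g\|.
\end{equation}
Now split $v$ and $g$ into dyadic blocks $v_j$, $g_k$, with frequencies $2^{j-1}<|\xi|\le2^j$ (and $|\xi|\le1$ for $j=0$). Apply \eqref{eq:bern} to the block of lower frequency, and then \eqref{eq:pot}:
\[
|\la\cK_\e v_j,g_k\ra|\le Cw_\e(2^{j\wedge k})\|v_j\|\|g_k\|
\le C2^{-\alpha|j-k|/4}\,w_\e(2^j)^{1/2}\|v_j\|\;2^{\sigma k}\|g_k\|.
\]
Summation gives (ii). Letting $\e\to0$ in \eqref{eq:bern} gives the same bound for $\cK$ with $\rho^\alpha$ in place of $w_\e(\rho)$. The same summation then gives (iii).
\end{proof}

\subsection{A priori estimates}

We use the following result of Fujiwara and Kunita \cite{FK,Ku}. Consider an SDE driven by a L\'evy process with bounded jumps. Suppose that its coefficients are smooth with bounded derivatives, and that the jump coefficient and its derivatives in $x$ are $O(|z|)$. Then the solution has a version which is smooth in the initial point, and its derivatives have moments of all orders, locally uniformly. Parameters can be treated as additional coordinates.

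In particular, the semigroup $P_t$ of $Y$ preserves $C^\infty(\T)$. For smooth $g\ge0$ we have $\frac d{dt}\int P_tg=\la\cK_\e^*1,P_tg\ra$. Hence
\begin{equation}\label{eq:sub}
\int P_tg\,dx\le e^{q_0t}\int g\,dx,\qquad g\ge0 .
\end{equation}
So $P_t$ is a strongly continuous semigroup on $L^2$. Being dense and invariant, $C^\infty(\T)$ is a core for its generator, which we again denote by $\cA_\e$. For $g\in L^2$ define
\[
\cD_\e(g)=\|A_\e^{1/2}F^\top\nabla g\|^2+\int_{|z|\le\delta}\|g\circ\psi_z-g\|^2\,m_\e(dz)\in[0,\infty].
\]
This functional is lower semicontinuous on $L^2$.

In the rest of this section $\theta\ge1+q_0$ is fixed. Let $\tau_Y$ be the exit time of $Y$ from $G$, and put
\[
\cR^\e_\theta f(x)=\E_x\int_0^{\tau_Y}e^{-\theta t}f(Y_t)\,dt .
\]
Let $0\le f\le1$, with $f=0$ outside $G$, and write $u=u_\e=\cR_\theta^\e f$. Then $0\le u\le1$, and $u=0$ on $G^c=\T\setminus G$.

\begin{lem}\label{l:apr}
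For all smooth $g$ and $0\le t\le1$,
\begin{gather}
\|u-g\|^2+\tfrac12\cD_\e(u-g)\le\la f,u\ra-\la u,(2\theta-\cK_\e-\cK_\e^*)g\ra+\la(\theta-\cK_\e)g,g\ra,\label{eq:en}\\
\big|\la u,(\theta-\cA_\e^*)g\ra-\la f,g\ra\big|\le C\sup_{G^c}|g|,\label{eq:weak}\\
\int\E_x|u(Y_t)-u(x)|^2\,dx\le Ct.\label{eq:inc}
\end{gather}
In particular, $\|u\|\le\|f\|$ and $\cD_\e(u)\le C$.
\end{lem}

\begin{proof}
\textbf{Step 1.} For smooth $g$ we integrate $\cK_\e(g^2)-2g\cK_\e g$ over $\T$ and use $\la b\cdot\nabla g,g\ra=0$. This gives
\begin{equation}\label{eq:gar}
\la(\theta-\cA_\e)g,g\ra=\int\big(\theta-\tfrac12\cK_\e^*1\big)g^2\,dx+\tfrac12\cD_\e(g)\ge\|g\|^2+\tfrac12\cD_\e(g).
\end{equation}
By the core property and semicontinuity, the inequality holds on the whole domain of $\cA_\e$.

\step2 Let $O_\eta$ be the open $\eta$-neighbourhood of $G^c$, let $W=N\I_{O_\eta}$, and put
\[
u'(x)=\E_x\int_0^\infty\exp\Big(-\theta t-\int_0^tW(Y_r)\,dr\Big)f(Y_t)\,dt .
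\]
By the Feynman--Kac formula, $u'$ lies in the domain of $\cA_\e$ and $(\theta-\cA_\e)u'=f-Wu'$.

Apply \eqref{eq:gar} to $u'-g$. Since $\la Wu',u'\ra\ge0$ and $\cA_\e+\cA_\e^*=\cK_\e+\cK_\e^*$, we get \eqref{eq:en} for $u'$. Testing the equation with the constant $1$ gives $\int Wu'\le\int f$. Hence \eqref{eq:weak} holds for $u'$, with the supremum taken over $O_\eta$. Finally $\cA_\e u'\ge-1$, so that $u'-P_tu'\le t$. By \eqref{eq:sub},
\[
\int\E_x|u'(Y_t)-u'(x)|^2dx=\int\big(P_t(u'^2)-u'^2\big)dx+2\la u',u'-P_tu'\ra\le Ct .
\]

\step3 As $N\to\infty$, the function $u'$ converges pointwise to the resolvent killed on entering $O_\eta$. As $\eta\downarrow0$, these entrance times increase a.s.\ to $\tau_Y$, by quasi-left-continuity. So $u'\to u$ boundedly and pointwise, and the three estimates pass to the limit. The last assertion is \eqref{eq:en} with $g=0$.
\end{proof}

\subsection{Regularity above the distance $\e$}

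The energy $\cD_\e$ controls $u$ only in the directions of the noise. The other directions are supplied by the next lemma.

\begin{lem}\label{l:good}
For each $t\in[0,1]$ there are diffeomorphisms $\Xi_t=\Xi_{t,\e}$ of $\T$ such that
\[
\|\Xi_t-\Phi_t\|_{C^k}\le C_k\e\ \text{ for all }k,\qquad\|u\circ\Xi_t-u\|\le C\sqrt\lambda .
\]
\end{lem}

\begin{proof}
In \eqref{eq:sde} remove the jumps of $Z$ larger than $1$, and replace $\lambda_\e$ by a free parameter $\gamma$. The solution at time $t$ is a.s.\ smooth in $(x,\e,\gamma)$, and it equals $\Phi_t(x)$ for $\e=\gamma=0$. Its distance from $\Phi_t$ in $C^k$ is therefore at most $\e+\gamma$ times a finite random variable. We take $\gamma=\lambda\le C\e$ if $B\ne0$, and $\gamma=0$ otherwise.

Hence there are constants $C_k$ and an event $\Omega_0$ of positive probability, all independent of $\e$, such that on $\Omega_0$ the first assertion holds for this random map and $Z$ has no jump larger than $1$ in $[0,1]$. On $\Omega_0$ the map equals $x\mapsto Y_{\lambda t}(x)$, and it is a diffeomorphism for small $\e$. By \eqref{eq:inc},
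\[
\E\big[\|u\circ Y_{\lambda t}-u\|^2;\Omega_0\big]\le C\lambda .
\]
So some $\omega\in\Omega_0$ gives the required map.
\end{proof}

\smallskip
Fix a smooth even function $0\le\chi\le1$ which equals $1$ for $|\xi|\le1/2$ and $0$ for $|\xi|\ge1$. Let $\Pi_\rho$ be the Fourier multiplier $\chi(\xi/\rho)$. On periodic functions it is the convolution with $k_\rho(x)=\rho^nk(\rho x)$, where $k$ is a Schwartz function.

\begin{lem}\label{l:reg}
There is $c_0\in(0,1/2)$ such that, with $\rho_\e=c_0/\e$, the function $v_\e=\Pi_{\rho_\e}u$ satisfies $\|v_\e\|_\e\le C$.
\end{lem}

\begin{proof}
\textbf{Step 1.} Put $F^t=(D\Phi_t\,F)\circ\Phi_{-t}$. The derivatives of its columns in $t$ at $t=0$ are, up to sign, the brackets in (N). By compactness there are $t_1,\dots,t_p\in[0,1]$ such that $\sum_i|(F^{t_i})^\top y|^2\ge c|y|^2$ for all $y\in\R^n$, on a neighbourhood of $\overline G$. Let $\rho\ge1$ and $v=\Pi_\rho u$. Outside this neighbourhood $|\nabla v|\le C$, because $u$ is bounded and vanishes off $G$. Hence
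\begin{equation}\label{eq:span}
\|\nabla v\|^2\le C\sum_i\|(F^{t_i})^\top\nabla v\|^2+C .
\end{equation}

\step2 Let $t$ be one of the $t_i$, let $|z|$ be small, and put $\Theta=\Xi_t\circ\psi_z\circ\Xi_t^{-1}$. By Lemma \ref{l:good},
\begin{gather*}
\Theta(x)-x=F^t(x)z+O(\e|z|+|z|^2),\qquad\|\Theta-\mathrm{id}\|_{C^1}\le C|z|,\\
\|u\circ\Theta-u\|\le C\|u\circ\Xi_t\circ\psi_z-u\circ\Xi_t\|\le C\big(\|u\circ\psi_z-u\|+\sqrt\lambda\big).
\end{gather*}
A change of variables gives
\[
v(\Theta x)-\Pi_\rho(u\circ\Theta)(x)=\int_{\R^n}\big[k_\rho(\Theta x-\Theta y)\det D\Theta(y)-k_\rho(x-y)\big]u(\Theta y)\,dy .
\]
Since $|\Theta x-\Theta y-(x-y)|\le C|z||x-y|$, the bracket is at most $C|z|\rho^n(1+\rho|x-y|)^{-n-1}$. So the integral is $O(|z|)$, and
\[
\|v\circ\Theta-v\|\le\|u\circ\Theta-u\|+C|z|.
\]
We expand the left side by Taylor's formula and use $\|\nabla^2v\|\le\rho\|\nabla v\|$. The result is
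\begin{equation}\label{eq:dir}
\|(F^tz)\cdot\nabla v\|\le C\big(\|u\circ\psi_z-u\|+\sqrt\lambda+|z|\big)+C|z|(\rho|z|+\e)\|\nabla v\|.
\end{equation}
The same argument applies with $\varphi^z$ in place of $\psi_z$.

Let $\mathfrak n$ be a finite measure on $\{|z|\le a/\rho\}$ such that
\begin{equation}\label{eq:nd}
\int zz^\top d\mathfrak n\ge c_1\Big(\int|z|^2\,d\mathfrak n\Big)\mathrm{Id}.
\end{equation}
Square \eqref{eq:dir}, integrate against $\mathfrak n$, sum over $t_i$ and use \eqref{eq:span}. If $a\le\delta$ is small enough, depending on $c_1$ but not on $\rho$ or $\e$, the last term is absorbed. We obtain
\begin{equation}\label{eq:scale}
\|\nabla\Pi_\rho u\|^2\int|z|^2\,d\mathfrak n\le C\int\big(\|u\circ\psi_z-u\|^2+\lambda+|z|^2\big)\,d\mathfrak n .
\end{equation}

\step3 Consider cases (a) and (c). The support of $m$ spans $\R^d$, so by regular variation there are $c_1$ and $R_0$ such that the restriction of $m_\e$ to a shell $\{h/2<|z|\le h\}$ satisfies \eqref{eq:nd} whenever $h\ge R_0\e$. Apply \eqref{eq:scale} with $\rho=2^j$ and $h=a2^{-j}$, and sum over all $j\ge0$ with $h\ge R_0\e$. The shells are disjoint, so the right sides add up to at most
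\[
C\Big(\cD_\e(u)+\bar\nu(R_0/2)+\int_{|z|\le\delta}|z|^2\,dm_\e\Big)\le C .
\]
A frequency $\xi\ne0$ is left unchanged by $\Pi_{2^j}$ if $2^j\ge2|\xi|$. With $\eta=\e|\xi|$, the coefficient of $|\hat u(\xi)|^2$ in the sum of the left sides is therefore at least a constant times
\[
|\xi|^2\int_{R_0\e<|z|\le a/(4|\xi|)}|z|^2\,dm_\e=\frac{\eta^2}{\lambda}\int_{R_0<|z|\le a/(4\eta)}|z|^2\,\nu(dz).
\]
By Karamata's theorem in case (a), and by slow variation of the truncated variance in case (c), this is at least $c\lambda_\eta/\lambda=cw_\e(|\xi|)$ for $\eta\le c_0$, if $c_0$ is small. This proves the lemma in these cases.

\step4 In case (b) write $A=\sum_ia_ia_i^\top$. Choose $R\ge\max_i|a_i|$ such that $A+\int_{1/R\le|z|\le R}zz^\top d\nu\ge\Sigma/2$. Let $\mathfrak n$ be the restriction of $m_\e$ to $\{\e/R\le|z|\le R\e\}$, plus atoms of mass $\e^{-2}$ at the points $\e a_i$. For these atoms we use $\varphi^z$, and note that
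\[
\|u\circ\varphi^{\e a_i}-u\|\le C\e\|(Fa_i)\cdot\nabla u\|\le C\e\,\cD_\e(u)^{1/2}.
\]
The measure $\mathfrak n$ satisfies \eqref{eq:nd}. Its mass is $O(\e^{-2})$, and its second moment is bounded above and below. So \eqref{eq:scale} gives $\|\nabla\Pi_\rho u\|\le C$ for $\rho=a/(R\e)$. This is the assertion, since $w_\e(\rho)=\rho^2$.
\end{proof}

\smallskip
We have no estimate of $u$ at frequencies above $\rho_\e$. The following remark shows that none is needed. Let $a$ and $\Theta$ range over bounded sets of smooth functions and smooth maps of $\T$, with $\operatorname{Lip}\Theta\le\Lambda$ and $\Lambda\ge1$. If $g$ has spectrum in $\{|\xi|\le\rho'_\e\}$, where $\rho'_\e=\rho_\e/(4\Lambda)$, then
\begin{equation}\label{eq:loc}
\big\|(\mathrm{Id}-\Pi_{\rho_\e})\big(a\cdot g\circ\Theta\big)\big\|\le C_N\e^N\|g\|\quad\text{for every }N.
\end{equation}
Indeed, for $|\xi|\le\rho'_\e$ and $|\eta|\ge\rho_\e/2$ the phase of $\int a(x)e^{i(\xi\cdot\Theta(x)-\eta\cdot x)}dx$ has gradient at least $|\eta|/2$, and all its derivatives are $O(|\eta|)$. Integration by parts bounds the integral by $C_N|\eta|^{-N}$, and we sum over $\xi$ and $\eta$. We fix $\Lambda$ large enough for all the maps used below.

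\begin{lem}\label{l:inv}
$\|v_\e\circ\Phi_1-v_\e\|\le C\sqrt\lambda$.
\end{lem}

\begin{proof}
Write $v=v_\e$, $\Xi=\Xi_1$ and $\Pi'=\Pi_{\rho'_\e}$. By Lemma \ref{l:reg} and \eqref{eq:pot}, $\e\|\nabla v\|\le C\sqrt\lambda$. Hence
\[
\|v\circ\Phi_1-v\circ\Xi\|+\|(\mathrm{Id}-\Pi')(v\circ\Xi-v)\|\le C\e\|\nabla v\|\le C\sqrt\lambda .
\]
Apply \eqref{eq:loc} to the adjoint of $g\mapsto g\circ\Xi$. By duality, $\|\Pi'((u-v)\circ\Xi)\|\le C\e$. Also $\Pi'(u-v)=0$. Therefore $\|\Pi'(v\circ\Xi-v)\|\le\|u\circ\Xi-u\|+C\e\le C\sqrt\lambda$.
\end{proof}

\subsection{The limit of the resolvent}

\begin{lem}\label{l:lim}
For every bounded $f$ there is a unique $u_0=\cR_\theta f\in V$ such that
\begin{equation}\label{eq:limit}
\la(\theta-\cK)u_0,\phi\ra=\la f,\phi\ra\quad\text{for all }\phi\in V.
\end{equation}
We have $\|\cR_\theta f\|_\infty\le\|f\|_\infty/\theta$. If $f_\e\to f$ boundedly in measure, then $\cR_\theta^\e f_\e\to\cR_\theta f$ in $L^2$.
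\end{lem}

\begin{proof}
By \eqref{eq:gar} and Lemma \ref{l:op}, $\la(\theta-\cK)g,g\ra\ge\|g\|^2$ for $g\in H^s$. This gives uniqueness. By linearity and the $L^2$ bound of Lemma \ref{l:apr}, we may assume that $f_\e=f$ and $0\le f\le1$. The uniform bound will follow from the same bound for $\cR^\e_\theta$.

\step1 Let $u_0$ be a weak limit in $L^2$ of $u_\e$ along a sequence. Then $v_\e\to u_0$ weakly as well, and $u_0\in H^s$ by Lemma \ref{l:reg} and Fatou's lemma. Clearly $u_0=0$ on $G^c$. Multiplying \eqref{eq:weak} by $\lambda$ we get $b\cdot\nabla u_0=0$. Thus $u_0\in V$.

By Lemma \ref{l:op}, the functions $\cK_\e v_\e$ are bounded in $H^{-\sigma}$ and converge to $\cK u_0$ as distributions. Hence
\begin{equation}\label{eq:wk}
\cK_\e v_\e\to\cK u_0\quad\text{weakly in }H^{-\sigma}.
\end{equation}
Truncations of an element of $V\cap H^\sigma$ stay in this space and converge to it. So, by (L), it suffices to prove \eqref{eq:limit} for bounded $\phi\in V\cap H^\sigma$. Fix such a $\phi$.

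\step2 Let $Q=\bigcup_{0\le t\le1}\Phi_t(G^c)$. This set is compact. Let $Q^R$ be its $R$-neighbourhood. We claim that
\begin{equation}\label{eq:hardy}
\|\phi\,\I_{Q^R}\|=o(R^\sigma),\quad R\to0 .
\end{equation}
For each $t$, the function $\phi$ vanishes a.e.\ on $\Phi_t(G^c)$. By (G), it therefore vanishes on a fixed proportion of every small ball centred in $Q$. In particular $\phi=0$ a.e.\ on $Q$, by Lebesgue's differentiation theorem. Moreover, for $x\in Q^R$,
\[
\phi(x)^2\le CR^{-n}\int_{|y|\le2R}|\phi(x+y)-\phi(x)|^2\,dy .
\]
We integrate over $Q^R$. If $\sigma<1$, the claim follows from $\|\phi(\cdot+y)-\phi\|=o(|y|^\sigma)$. If $\sigma=1$, we get the bound $CR^2\int_{Q^{3R}}|\nabla\phi|^2$. This is $o(R^2)$, because $\nabla\phi=0$ a.e.\ on $Q$.

\step3 Fix $M>1$, put $R=M\e$, and define
\[
g=\Pi_{\rho'_\e}\big(\phi-\phi\,\I_{Q^R}\big),\qquad\bar g=\int_0^1g\circ\Phi_t\,dt .
\]
By \eqref{eq:hardy} and $\phi\in H^\sigma$,
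\begin{equation}\label{eq:g}
\|g-\phi\|=o(\e^\sigma)=o(\sqrt\lambda),\qquad\|g-\phi\|_{H^\sigma}\to0 .
\end{equation}
Since $\phi$ is invariant, also $\bar g\to\phi$ in $H^\sigma$. On $Q$ we have $|g|\le\|\phi\|_\infty\int_{|y|\ge R}|k_{\rho'_\e}|\le C/M$, with $C$ independent of $M$. Hence $|\bar g|\le C/M$ on $G^c$.

We insert $\bar g$ into \eqref{eq:weak}. Note that
\[
\cA_\e^*\bar g=-\lambda^{-1}(g\circ\Phi_1-g)+\cK_\e^*\bar g .
\]
Write the jump part of $\cK_\e^*$ by Taylor's formula with integral remainder. Then $\cK^*_\e\bar g$ is an integral, against a measure of bounded mass, of expressions $a\cdot(\partial^\beta g)\circ\Theta$ with $|\beta|\le2$, where $a$ and $\Theta$ are as in \eqref{eq:loc}. Since $\lambda^{-1}\le C\e^{-2}$, estimate \eqref{eq:loc} allows us to replace $u_\e$ by $v_\e$:
\[
\la u_\e,\cA_\e^*\bar g\ra=-\lambda^{-1}\la v_\e,g\circ\Phi_1-g\ra+\la\cK_\e v_\e,\bar g\ra+o(1).
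\]
The flow preserves the volume and $\phi$. So, by Lemma \ref{l:inv} and \eqref{eq:g},
\[
\lambda^{-1}\la v_\e,g\circ\Phi_1-g\ra=\lambda^{-1}\la v_\e\circ\Phi_{-1}-v_\e,\,g-\phi\ra=\lambda^{-1}\,O(\sqrt\lambda)\,o(\sqrt\lambda)\to0 .
\]
By \eqref{eq:wk}, $\la\cK_\e v_\e,\bar g\ra\to\la\cK u_0,\phi\ra$. Thus \eqref{eq:weak} yields
\[
\big|\la(\theta-\cK)u_0,\phi\ra-\la f,\phi\ra\big|\le C/M .
\]
Letting $M\to\infty$ we obtain \eqref{eq:limit}. By uniqueness, the whole family $u_\e$ converges weakly to $u_0$.

\step4 Pass to the limit in \eqref{eq:en} for a fixed smooth $g$, and use \eqref{eq:limit} with $\phi=u_0$. This gives
\[
\limsup_{\e\to0}\|u_\e-g\|^2\le\la(\theta-\cK)(u_0-g),u_0-g\ra\le C\|u_0-g\|_{H^s}^2 .
\]
Letting $g\to u_0$ in $H^s$ shows that the convergence is strong.
\end{proof}

\section{The first exit time of the full SDE}

We return to $\R^n$ and restore the big jumps. For $x\in G$ put
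\[
J_\e g(x)=\int_{|z|>\delta}g(\psi_z(x))\,m_\e(dz),\qquad\beta_\e=m_\e(|z|>\delta).
\]
Define $J$ and $\beta$ in the same way from $m$ if $\alpha<2$, and put $J=0$, $\beta=0$ if $\alpha=2$. Then $\beta_\e\to\beta$. In the It\^o and Stratonovich cases a big jump may collapse volume, so $J_\e$ need not be bounded on $L^2$. The following substitute is enough.

\begin{lem}\label{l:J}
Let $g_\e$ be uniformly bounded Borel functions converging to $g$ in $L^1(\R^n)$. Then $J_\e g_\e\to Jg$ and $Jg_\e\to Jg$ in $L^1(G)$.
\end{lem}

\begin{proof}
We may assume that $\alpha<2$. The open set $O=\{(x,z):\det D\psi_z(x)\ne0\}$ has full $dx\otimes m$ measure. In the Marcus case this is clear. Otherwise the determinant is a non-zero polynomial along each ray in $z$, while the radial part of $m$ has no atoms.

Given $\eta>0$, choose a continuous $0\le\omega\le1$ with compact support in $O$ such that $\int_G\int_{|z|>\delta}(1-\omega)\,dm\,dx<\eta$. The same then holds for $m_\e$ with $\e$ small. The support of $\omega$ is covered by finitely many product neighbourhoods on which the maps $\psi_z$ are injective, with Jacobians bounded away from zero. Hence, for all bounded $g$ and small $\e$,
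\[
\|J_\e g\|_{L^1(G)}+\|Jg\|_{L^1(G)}\le C_\eta\|g\|_{L^1}+2\eta\|g\|_\infty .
\]
For bounded continuous $g$ we have $J_\e g\to Jg$ pointwise. The general case follows by approximation.
\end{proof}

\smallskip
On $G$ we have $L=\cK+J-\beta$. By Lemmas \ref{l:op}(iii) and \ref{l:J}, the limit defining $\cE$ exists and
\begin{equation}\label{eq:form}
\cE(u,\phi)=-\la\cK u,\phi\ra-\la Ju-\beta u,\phi\ra .
\end{equation}

\medskip\noindent\textbf{Proof of Theorem \ref{t:main}.}
\step1 Let $\theta>0$ and fix $\kappa>1+q_0+\sup_\e\beta_\e$. Add to the big jumps fictitious ones, which do not move the process, so that the total rate on the slow time scale is $\kappa$. Put $\tilde J_\e=J_\e+\kappa-\beta_\e$ and $\tilde J=J+\kappa-\beta$. Before the first of these jumps and before its exit from $G$, the process $X_{t/\lambda}$ coincides with $Y_t$. Conditioning on this jump, we see that $u=\cU_\theta^\e f_\e$ satisfies $u=\cR^\e_{\theta+\kappa}(f_\e+\tilde J_\e u)$.

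The operator $\cR^\e_{\theta+\kappa}\tilde J_\e$ has norm at most $\kappa/(\theta+\kappa)<1$ on bounded functions. Hence
\[
\cU_\theta^\e f_\e=\sum_{k\ge0}(\cR^\e_{\theta+\kappa}\tilde J_\e)^k\,\cR^\e_{\theta+\kappa}f_\e ,
\]
and the series converges uniformly in $x$ and $\e$. By Lemmas \ref{l:lim} and \ref{l:J}, each term converges boundedly in measure. The limit of the sum is the unique bounded solution of $u=\cR_{\theta+\kappa}(f+\tilde Ju)$. By \eqref{eq:limit} and \eqref{eq:form}, this equation is equivalent to $u\in V$ and \eqref{eq:var}. This proves (i).

\step2 We have $\E_xe^{-\theta\lambda\tau}=1-\theta\,\cU^\e_\theta1(x)$. So the convergence in (ii) follows from (i) and the continuity theorem for Laplace transforms. By \eqref{eq:var}, $\cU_\theta1=0$ if and only if $\int\phi=0$ for all $\phi\in V$. Since $|\phi|\in V$ whenever $\phi\in V$, this means that $V=\{0\}$.

\step3 Each alternative in (iii) implies $\sup_{x\in G}\lambda\E_x\tau\le C$ for small $\e$. Under the first, weak convergence and compactness of $\overline G$ give $\inf_{x\in G}m_\e\{z:\psi_z(x)\notin\overline G\}\ge c$. So $\lambda\tau$ is dominated by an exponential variable of rate $c$. Under the second, the generator of $X_{t/\lambda}$ applied to $I$ converges to $LI$ uniformly on $\overline G$, and we use Dynkin's formula.

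By the Markov property, $\E_x(\lambda\tau)^k\le k!\,C^k$. Hence the moments converge. The function $T_\e=\lambda\E_x\tau$ satisfies $T_\e=\cU^\e_\theta(1+\theta T_\e)$, and $\theta\,\cU^\e_\theta$ has norm at most $\theta C<1$ for small $\theta$. As in Step 1, $T_\e$ converges to the unique bounded solution of $T=\cU_\theta(1+\theta T)$. This is the equation in (iii). \hfill$\blacksquare$

\section{Convergence of the slow motion}

\subsection{Proof of Theorem \ref{t:slow}}

Let $g$ be $\ln\cH$ or a smooth first integral with compact support. The fast drift does not appear in It\^o's formula for $g(X_{t/\lambda})$. By \eqref{eq:kar}, this process is the sum of three terms. The first has a bounded derivative. The second is a martingale whose predictable bracket has a bounded derivative. The third collects the big jumps, each of which contributes at most $C|\e\Delta Z|$. The bounds are uniform in $\e$ and in the initial point. The big jumps of $\e Z_{t/\lambda}$ form a compound Poisson process with a weakly convergent jump measure.

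Taking $g=\ln\cH$, we see that the exit time $\tau_E$ from $\{\cH<E\}$ satisfies
\begin{equation}\label{eq:cc}
\lim_{E\to\infty}\limsup_{\e\to0}\sup_{|x|\le R}\E_xe^{-\theta\lambda\tau_E}=0\quad\text{for all }R,\theta>0 .
\end{equation}
For compactly supported $g$, the decomposition gives Aldous' tightness criterion. On any compact set, the components of $I$ are uniform limits of such $g$, since we may multiply by functions of $\cH$. Together with \eqref{eq:cc}, this shows that $I(X_{\cdot/\lambda})$ is tight.

The resolvent of $X_{t/\lambda}$ without killing differs from the one killed at $\tau_E$ by at most $\theta^{-1}\|f\|_\infty\E_xe^{-\theta\lambda\tau_E}$. By \eqref{eq:cc} and Theorem \ref{t:main}(i), the limit $\cU_\theta^\infty f$ exists, and the resolvents without killing converge to it locally in measure. This remains true for functions $f_\e$ which converge boundedly and locally in measure.

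By the Markov property, \eqref{eq:fdd} holds before the limit with these resolvents. So it holds for every limit point $\zeta$. By uniqueness of Laplace transforms and right-continuity, it determines the law of $\zeta$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{t:plane}}

It suffices to approximate a bounded $\phi\in V$. A partition of unity on $\Gamma$, smooth on the edges and constant near the vertices, lifts to smooth first integrals. So we may assume that $\phi$ is supported in a small neighbourhood of one connected component of a level set.

\step1 Near a regular level curve $\phi=g(\cH)$, and the norms of $\phi$ in $H^s(\R^2)$ and of $g$ in $H^s(\R)$ are equivalent. We mollify $g$, after a small shift if the curve lies in $\partial G$. Near an extremum, $\phi$ is radial in Morse coordinates, and we convolve it with a radial mollifier.

\step2 Suppose that the component contains saddles, and let its level be $0$. It consists of the saddles and finitely many arcs $\gamma$. A flow box around a point of $\gamma$ shows that $\phi=g_\gamma(\cH)$ on the two annuli adjacent to $\gamma$, with a bounded $g_\gamma\in H^s(\R)$.

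If $s>1/2$, the functions $g_\gamma$ are continuous. Two consecutive arcs at a saddle border a common annulus, and the component is connected. So all values $g_\gamma(0)$ agree. Subtracting a smooth first integral, we may assume that they are zero.

There are smooth functions $0\le\chi_k\le1$, equal to $1$ near $0$ and with supports shrinking to $\{0\}$, such that $\chi_kg_\gamma\to0$ in $H^s(\R)$ for all $\gamma$. For $s\le1/2$ this holds because a point has zero capacity and $g_\gamma$ is bounded. For $s>1/2$ one takes dilations of a fixed function and uses Hardy's inequality.

We claim that $\chi_k(\cH)\phi\to0$ in $H^s(\R^2)$. Convergence in $L^2$ is clear. Away from the saddles the claim follows by using flow boxes. Near a saddle choose coordinates in the square $(-1,1)^2$ with $\cH=x_1x_2$, up to a constant factor. On the line $x_2=y\ne0$ our function equals $(\chi_kg_\gamma)(yx_1)$, where $\gamma$ depends only on the sign of $y$. Its squared $H^s$ seminorm on this line is at most
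\[
|y|^{2s-1}\,[\chi_kg_\gamma]_{H^s(\R)}^2 ,
\]
and $|y|^{2s-1}$ is integrable. The same holds in the other direction. On a square, the $H^s$ seminorm is bounded by the two directional seminorms. This proves the claim.

Thus $\phi$ is the limit of the functions $(1-\chi_k(\cH))\phi$. They are supported in regular annuli, where Step 1 applies. Finally, (L) holds with $\sigma=1$. \hfill$\blacksquare$

\section{The role of the slowly varying factor}

We prove Theorem \ref{t:sharp}. The construction uses a Cantor set which supports non-zero functions of class $H^s$, but none of higher regularity. Sets of this kind are studied by Hewett and Moiola \cite{HM}. We include the short argument.

\step1 Define $\ell_j$ by $2^j\ell_j^{1-\alpha}=1/(2j^2)$. For each $j\ge1$, remove from $[0,1]$ the open intervals of length $\ell_j$ centred at the midpoints of the $2^j$ dyadic intervals of length $2^{-j}$. The remaining compact set $K$ has positive measure, since $\sum_j2^j\ell_j\le\sum_j1/(2j^2)<1$. The squared $H^s$ seminorm of indicators is subadditive under unions, and for an interval of length $\ell$ it equals $C\ell^{1-\alpha}$. Hence $\I_K\in H^s(\R)$.

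Let $s<s'<1/2$, and let $g\in H^{s'}(\R)$ vanish outside $K$. On a dyadic interval $D$ of length $2^{-j}$, the Sobolev--Poincar\'e inequality gives $\|g-g_D\|_{L^p(D)}\le C[g]_{H^{s'}(D)}$. Here $p=2/(1-2s')$, $g_D$ is the mean of $g$, and $C$ does not depend on $j$. Since $g$ vanishes on a subinterval of length $\ell_j$, we get $|g_D|\le C\ell_j^{-1/p}[g]_{H^{s'}(D)}$. Summing over $D$ yields
\[
\|g\|^2\le C2^{-j}\ell_j^{2s'-1}[g]^2_{H^{s'}}\le Cj^2\ell_j^{2(s'-s)}[g]^2_{H^{s'}}\to0,\quad j\to\infty .
\]
So $g=0$.

\step2 Let $b(x)=(0,a(x_1))$, where $a$ is smooth and Lipschitz and has zero set $K$. Orbits with $x_1\notin K$ leave $G$, and the other points are fixed. So $V$ consists of the functions in $H^s(\R^2)$ which vanish outside $K\times[0,1]$. It contains $\I_K(x_1)g(x_2)$ for every $g\in C_c^\infty(0,1)$. On the other hand, Step 1 applied to horizontal lines shows that the space $V$ belonging to any index $\alpha'\in(\alpha,1)$ is trivial.

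For the first process take $\bar\nu(u)=\min(1,u^{-\alpha})$. Then (L) holds, and the limit is not zero by Theorem \ref{t:main}(ii).

\step3 Choose $1>\alpha_1>\alpha_2>\dots$ with $\alpha_k\to\alpha$. We construct $1=u_1<u_2<\cdots$ and the second tail, which equals $1$ on $[0,1]$ and satisfies
\[
\bar\nu(u)=\bar\nu(u_k)(u/u_k)^{-\alpha_k},\quad u_k\le u\le u_{k+1}.
\]
Suppose that $u_k$ has been chosen. Let $Z^{(k)}$ be the rotation invariant compound Poisson process whose tail follows this formula for all $u\ge u_k$. It has index $\alpha_k$ and satisfies (L). By Step 2 and Theorem \ref{t:main}(ii), there is $\e_k<1/u_k$ such that its exit time satisfies $\mathbf P(\lambda_{\e_k}\tau>1/k)\le1/k$. Put $u_{k+1}=2/\e_k$.

The resulting tail is regularly varying with index $\alpha$, by Karamata's representation. Let $Z$ be the corresponding process. The processes $Z$ and $Z^{(k)}$ have the same $\lambda_{\e_k}$. They can be coupled so that they agree until the first jump larger than $u_{k+1}$. Such jumps occur at a rate at most $\lambda_{\e_k}$. Hence, for $Z$, we have $\mathbf P(\lambda_{\e_k}\tau>1/k)\le2/k$. \hfill$\blacksquare$

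\end{document}
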